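\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}{\noindent\textit{Proof of Claim. }}{\hfill$\blacksquare$\medskip}

\newcommand{\eps}{\varepsilon}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MEG}{\textsc{Max Eigenvalue Gain}}

\title{Raising the Smallest Eigenvalue by Deleting $k$ Vertices or Edges:\\ A Parameterized Approximation Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the following spectral optimization problem in a vertex and an edge variant.
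The input is a number~$k$ and a symmetric matrix with nonpositive off-diagonal entries, viewed as a weighted graph.
The goal is to delete $k$ vertices (or $k$ edges) so that the smallest eigenvalue increases as much as possible.
Special cases are node and edge immunization, where one maximizes the drop of the spectral radius of a network, and leader selection for pinning control, where one maximizes the smallest eigenvalue of a grounded Laplacian.

We show that both variants have a deterministic $(1-\eps)$-approximation that deletes exactly $k$ elements and runs in time $2^{(k/\eps)^{O(1)}}$ times a polynomial in the input size.
It needs no assumption on the graph, on the weights, or on the size of the optimum.
We also show that, unless $\mathrm{FPT}=\mathrm{W[1]}$, none of the three special cases can be solved exactly in FPT time, or approximated in FPT time with a polynomial dependence on~$1/\eps$, even on unweighted regular graphs.
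\end{abstract}

\section{Introduction}

Many processes on a network are governed by one extreme eigenvalue.
An SIS epidemic dies out quickly if the spectral radius of the contact graph is below a threshold~\cite{GMT05}.
The convergence rate of a leader--follower consensus system, and the effectiveness of pinning control, are given by the smallest eigenvalue of the Laplacian after the rows and columns of the leaders are removed~\cite{ZWLZ21}.
In both settings one wants to spend a small budget~$k$ so that the eigenvalue moves as far as possible.

The matrices in these examples share a sign pattern.
A \emph{Z-matrix} is a matrix with nonpositive off-diagonal entries; all Z-matrices in this paper are symmetric.
We call the indices of a Z-matrix~$M$ its \emph{vertices} and the pairs $\{u,v\}$ with $u\neq v$ and $M_{uv}<0$ its \emph{edges}.
For a set~$X$ of vertices, $M-X$ arises by removing the corresponding rows and columns.
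For a set~$X$ of edges, $M-X$ arises by setting the corresponding entries to zero.
We write $\lambda(M)$ for the smallest eigenvalue of~$M$.

\begin{quote}
\textsc{Vertex (Edge) Max Eigenvalue Gain}\smallskip\\
\begin{tabularx}{0.88\textwidth}{@{}l@{\hspace{4pt}}X}
\textbf{Input:} & A Z-matrix $M\in\mathbb{Q}^{V\times V}$ and $k\in\mathbb{N}$.\\
\textbf{Task:} & Find a set $X$ of exactly $k$ vertices (edges) that maximizes
$\gain(X):=\lambda(M-X)-\lambda(M)$.
\end{tabularx}
\end{quote}
We assume that $k$ is positive and smaller than the number of vertices (at most the number of edges).
Table~\ref{tab:cases} lists the three best-known special cases.

\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
Problem & $M$ & Deleted & $\gain(X)$\\
\midrule
\textsc{Node Immunization} & $-A$ & vertices & eigen-drop $\rho(G)-\rho(G-X)$\\
\textsc{Edge Immunization} & $-A$ & edges & eigen-drop $\rho(G)-\rho(G-X)$\\
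\textsc{Grounding} & Laplacian & vertices & smallest grounded eigenvalue\\
\bottomrule
\end{tabular}
\caption{Special cases for a graph $G$ with nonnegative edge weights, adjacency matrix~$A$, and spectral radius~$\rho(G)$.}
\label{tab:cases}
\end{table}

\paragraph{Known results.}
All three special cases are NP-hard~\cite{CTP16,VM11,ZWLZ21}.
The standard algorithms for immunization, NetShield~\cite{CTP16} and NetMelt~\cite{TPE12}, optimize a first-order estimate of the eigen-drop.
The $(1-1/e)$-guarantee of NetShield refers to this estimate and not to the eigen-drop itself.
Avena et al.~\cite{AGG26} recently refined NetShield using random rooted forests.
Saha et al.~\cite{SAPV15} gave bicriteria algorithms for $n$-vertex graphs: they reach spectral radius $(1+\eps)\tau$ at $O(\log n)$ times the cost needed to reach~$\tau$.

For \textsc{Grounding}, Zhou et al.~\cite{ZWLZ21} showed that the objective is not submodular, and they proposed greedy heuristics without a performance guarantee.
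Clark et al.~\cite{CHBP18} analyzed a greedy algorithm for a submodular surrogate.
Their bound concerns the number of rows removed to reach a given eigenvalue.
Approximation schemes are known for related objectives under structural assumptions.
Examples are the average variance of a Gaussian free field on graphs of bounded treewidth~\cite{MS12} and the smallest eigenvalue of a sum of selected rank-one matrices in constant dimension~\cite{BLS24}.

None of these works gives a multiplicative guarantee for $\gain$ with exactly $k$ deletions.
We are not aware of any earlier approximation scheme for the problems in Table~\ref{tab:cases} that improves on trying all $n^{O(k)}$ solutions.
In contrast, the combinatorial analogue of \textsc{Node Immunization}, covering as many edges as possible with $k$ vertices, has long been known to have an FPT approximation scheme~\cite{Man19,Mar08}.

\paragraph{Our results.}
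Our main result is such a scheme for the general problem.
Here $|M|$ is the encoding length of~$M$.

\begin{theorem}\label{thm:main}
For both variants of \MEG{} and every rational $\eps\in(0,1)$, a $(1-\eps)$-approximate solution can be computed deterministically in time $2^{(k/\eps)^{O(1)}}\cdot|M|^{O(1)}$.
\end{theorem}

The following lower bound shows that the approximation cannot be avoided, and that the dependence on $1/\eps$ cannot be made polynomial.

\begin{theorem}\label{thm:hard}
Unless $\mathrm{FPT}=\mathrm{W[1]}$, none of \textsc{Node Immunization}, \textsc{Edge Immunization}, and \textsc{Grounding} has a $(1-\eps)$-approximation running in time $f(k)\cdot(n/\eps)^{O(1)}$ for a computable~$f$.
This holds even on unweighted regular graphs.
In particular, none of them can be solved exactly in FPT time.
\end{theorem}

The difficulty in Theorem~\ref{thm:main} is that the error is measured against the gain, which can be tiny compared to the entries of~$M$.
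If an error proportional to the spectral radius is acceptable, then one can simply branch on the heavy entries of a leading eigenvector (Section~\ref{sec:radius}).
For \textsc{Grounding} on a long path, however, the optimum is of order $(k/n)^2$ and the eigenvector has no heavy entries.
We therefore make no attempt to identify the elements of an optimal solution.
We exchange all of them at once for other elements that are almost as good.

To this end, we represent each vertex by a normalized column of the inverse of a suitable positive definite Z-matrix.
Deleting a vertex then amounts to projecting out its vector, and positive inner products between the deleted vertices can only reduce their joint effect.
We maintain a small core of vertices and classify all vertices by their projection onto the span of the core.
Outside this span, all inner products are still nonnegative.
Hence a selection from the right classes whose remaining parts are almost orthogonal is nearly as good as the optimal one.
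If a greedy attempt to find such a selection fails, then adding the attempt to the core captures a noticeable part of some optimal vector, and this can happen only a bounded number of times.
A separate potential argument shows that it suffices to compare solutions on a space whose dimension depends only on $k$ and~$\eps$.

The alternative between enlarging a core and exchanging a solution element is a known technique for covering problems in sparse graphs, used by Koana et al.~\cite{KKNS22} and by Jain et al.~\cite{JKP23}.
There, the size of the core is bounded through an excluded biclique.
Our graphs are arbitrary, and we bound the core by a decrease in variance, as in correlation rounding~\cite{BRS11}.

\section{Preliminaries}

For $q\in\mathbb{N}$, let $[q]:=\{1,\dots,q\}$.
The unit vector of a vertex~$v$ is $\mathbf{e}_v$, and $\|x\|_2$ is the Euclidean norm.
Inequalities between vectors are entrywise, and $x_+$ is the entrywise positive part of~$x$.
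For symmetric matrices, $A\preceq B$ means that $B-A$ is positive semidefinite.
For an edge $e=\{u,v\}$ of a Z-matrix~$M$, let $a_e:=-M_{uv}$.
For an edge set~$X$ we thus have
\begin{equation}\label{eq:edge}
x^\top(M-X)x=x^\top Mx+\sum_{e=\{u,v\}\in X}2a_ex_ux_v .
\end{equation}
For background on parameterized complexity we refer to Cygan et al.~\cite{CFK15}.

\paragraph{Z-matrices.}
Let $M$ be a Z-matrix.
We use three standard facts (see, e.g.,~\cite{BP94}).
\begin{enumerate}
\item[(Z1)] Replacing $x$ by its entrywise absolute value does not increase $x^\top Mx$.
Hence $\lambda(M)$ has a nonnegative eigenvector, and deleting vertices or edges never decreases~$\lambda$.
\item[(Z2)] If $M\succeq0$, then $x_+^\top Mx_+\le x^\top Mx$.
Indeed, $x_+$ and $(-x)_+$ have disjoint supports, so the cross term in $x^\top Mx$ is nonnegative.
\item[(Z3)] If $M$ is positive definite, then $M^{-1}$ is entrywise nonnegative.
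\end{enumerate}

\paragraph{Computing with eigenvalues.}
Gaussian elimination tests in polynomial time whether a rational symmetric matrix~$B$ is positive semidefinite.
If it is not, it yields a rational~$x$ with $x^\top Bx<0$.
The eigenvalues of~$B$ can be approximated to $\ell$ bits in time polynomial in $|B|$ and~$\ell$.
By root separation, two distinct eigenvalues of rational symmetric matrices $B$ and~$B'$ differ by at least $2^{-(|B|+|B'|)^{O(1)}}$, so they can also be compared exactly in polynomial time (see, e.g.,~\cite{BPR06}).

\section{A Replacement Framework via Green Vectors}\label{sec:framework}

Throughout this section, $H\in\mathbb{Q}^{V\times V}$ is a positive definite Z-matrix.
We equip $\mathbb{R}^V$ with the inner product $\ip{x}{y}:=x^\top Hy$ and the corresponding norm~$\|\cdot\|$.

\begin{definition}
The \emph{Green vector} of $v\in V$ is $g(v):=\kappa_vH^{-1}\mathbf{e}_v$, where $\kappa_v$ is an integer power of two chosen so that $1/2\le\|g(v)\|\le1$.
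\end{definition}

Green vectors are rational, and $\ip{g(v)}{x}=\kappa_vx_v$ for every~$x$.
By (Z3), we have $g(v)\ge0$ and $\ip{g(v)}{g(w)}\ge0$ for all $v,w\in V$.

\subsection{Nonnegative Residuals}

The next lemma is a version of the balayage principle of discrete potential theory (see, e.g.,~\cite{DMS14}).
The weights~$\omega_p$ are needed only for the edge variant.

\begin{lemma}\label{lem:balayage}
Let $Hb\ge0$, let $g_1,\dots,g_\ell$ be Green vectors (repetitions are allowed), and let $\omega_1,\dots,\omega_\ell\ge0$.
Then there are numbers $\xi_p\in[0,2\|b\|]$ such that $r:=b-\sum_p\xi_pg_p$ satisfies
\[
r\ge0\qquad\text{and}\qquad\ip{r}{g_p}=\omega_p\xi_p\quad\text{for all }p\in[\ell].
\]
\end{lemma}

\begin{proof}
Let $g_p=g(v_p)$, and suppose first that all $\omega_p$ are positive.
Consider the diagonal matrix $D:=\sum_p\omega_p^{-1}\kappa_{v_p}^2\mathbf{e}_{v_p}\mathbf{e}_{v_p}^\top$.
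Since $H+D$ is a positive definite Z-matrix, $r:=(H+D)^{-1}Hb$ is nonnegative.
Set $\xi_p:=\ip{r}{g_p}/\omega_p\ge0$.
Then $Dr=\sum_p\xi_pHg_p$, and thus $r=b-H^{-1}Dr=b-\sum_p\xi_pg_p$.
Moreover,
\[
\|b\|\,\|g_p\|\ge\ip{b}{g_p}=\ip{r}{g_p}+\sum_{p'}\xi_{p'}\ip{g_{p'}}{g_p}\ge\xi_p\|g_p\|^2 ,
\]
which gives $\xi_p\le2\|b\|$.
If some weights are zero, apply this to the weights $\omega_p+1/i$ for $i\to\infty$ and pass to a convergent subsequence of the bounded coefficient vectors.
\end{proof}

For $Y\subseteq V$, let $P_Y$ be the orthogonal projection onto the span of $\{g(y)\mid y\in Y\}$.
We call $r_Y(v):=g(v)-P_Yg(v)$ the \emph{residual} of~$v$.

\begin{lemma}\label{lem:residual}
For all $Y\subseteq V$ and $v,w\in V$, we have $\ip{r_Y(v)}{r_Y(w)}\ge0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:balayage} to $b=g(v)$, the Green vectors of~$Y$, and zero weights.
The resulting vector~$r$ is orthogonal to these Green vectors, so $r_Y(v)=r\ge0$.
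Hence $\ip{r_Y(v)}{r_Y(w)}=\ip{r}{g(w)}=\kappa_wr_w\ge0$.
\end{proof}

\subsection{Computing Replacements}

To treat vertices and edges together, we work with \emph{items}.
An item is an ordered pair $e=(e^1,e^2)$ of vertices, where $e^1=e^2$ is allowed.
Fix a set~$\mathcal{I}$ of items with a linear order~$\le$, a set $T\subseteq V$, and a rational $\delta\in(0,1)$.
A \emph{selection} is a $k$-tuple of distinct items from~$\mathcal{I}$.

\begin{definition}\label{def:replace}
A selection $(s_1,\dots,s_k)$ is a \emph{$\delta$-replacement} of a selection $(o_1,\dots,o_k)$ if the following holds for all $i,j\in[k]$ and $a,c\in[2]$:
\begin{enumerate}
\item[(R1)] $s_i\le o_i$,
\item[(R2)] $\|P_Tg(s_i^a)-P_Tg(o_i^a)\|\le\delta$, and
\item[(R3)] $\ip{g(s_i^a)}{g(s_j^c)}\le\ip{g(o_i^a)}{g(o_j^c)}+\delta$.
\end{enumerate}
\end{definition}

Condition (R3) is one-sided.
This is what makes it possible to serve all selections with a short list.

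\begin{proposition}\label{prop:list}
In time $2^{(k+|T|+1/\delta)^{O(1)}}\cdot|H|^{O(1)}$, one can compute a list of selections that contains a $\delta$-replacement of every selection.
\end{proposition}

\begin{proof}
Let $\delta_0:=\delta/3$.
We build a search tree of depth $k+\lceil2k/\delta_0^2\rceil$.
Each node carries a set of \emph{marked} items, which is empty at the root.
The \emph{core}~$Y$ of a node consists of~$T$ and the vertices of the marked items.

\emph{Classes.}
The \emph{profile} of an item~$e$ is
\[
\bigl(P_Yg(e^1),\ P_Yg(e^2),\ \|g(e^1)\|^2,\ \|g(e^2)\|^2,\ \ip{g(e^1)}{g(e^2)}\bigr).
\]
Profiles lie in a space of dimension at most $2|Y|+3$.
We norm this space by the largest of the norms of the five components, so every profile is in the unit ball.
Greedily choose a maximal set of profiles with pairwise distances greater than $\delta_0/2$.
By the usual volume argument, it has at most $(1+4/\delta_0)^{2|Y|+3}$ members.
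Assign each unmarked item to a member within distance $\delta_0/2$.
This partitions the unmarked items into \emph{classes}, and profiles in one class have distance at most~$\delta_0$.
In addition, each marked item forms a class of its own.

\emph{Branching.}
Two items \emph{conflict} if they are equal, or if $\ip{r_Y(v)}{r_Y(w)}>\delta_0$ for a vertex~$v$ of one and a vertex~$w$ of the other.
For every sequence $(X_1,\dots,X_k)$ of classes, do the following.
For $i=1,\dots,k$, pick as~$s_i$ the first item of~$X_i$ that conflicts with none of $s_1,\dots,s_{i-1}$, and stop if there is no such item.
If $k$ items were picked, add $(s_1,\dots,s_k)$ to the list.
In either case, unless the depth bound is reached, create a child in which all picked items are marked as well.

Every core has size at most $|T|+O(k^2/\delta^2)$.
Hence the tree has $2^{(k+|T|+1/\delta)^{O(1)}}$ nodes.
All inner products and squared distances are rational and can be computed in time polynomial in~$|H|$.

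\emph{Correctness.}
Fix a selection $(o_1,\dots,o_k)$.
Starting at the root, always follow the branch in which $X_i$ is the class of~$o_i$ for every~$i$.
Call a node on this path \emph{successful} if, in this branch, no~$o_i$ conflicts with a picked item~$s_j$ with $j<i$.

At a successful node, $o_i$ is eligible in step~$i$.
Thus all $k$ items are picked and (R1) holds.
Since $s_i$ and $o_i$ share a class and $T\subseteq Y$, we get (R2), and we get (R3) for $i=j$.
For $i\ne j$, the items $s_i$ and $s_j$ do not conflict, and therefore
\begin{align*}
\ip{g(s_i^a)}{g(s_j^c)}
&=\ip{P_Yg(s_i^a)}{P_Yg(s_j^c)}+\ip{r_Y(s_i^a)}{r_Y(s_j^c)}\\
&\le\ip{P_Yg(o_i^a)}{P_Yg(o_j^c)}+2\delta_0+\delta_0
\ \le\ \ip{g(o_i^a)}{g(o_j^c)}+\delta .
\end{align*}
The last inequality is Lemma~\ref{lem:residual} for $o_i^a$ and~$o_j^c$.
So a successful node contributes a $\delta$-replacement.

It remains to show that the path contains a successful node.
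Consider the potential
\[
\Psi:=\bigl|\{i\in[k]\mid o_i\text{ is unmarked}\}\bigr|+\delta_0^{-2}\sum_{i\in[k]}\sum_{a\in[2]}\|r_Y(o_i^a)\|^2 .
\]
It lies between $0$ and $k+2k/\delta_0^2$, and none of its terms increases along the path.
Suppose that a node is not successful, say $o_i$ conflicts with~$s_j$ where $j<i$.
If $o_i=s_j$, then $X_j$ contains the two distinct items $o_i$ and~$o_j$.
Hence $o_i$ is unmarked, and it is marked in the child.
Otherwise, $\ip{r_Y(v)}{r_Y(w)}>\delta_0$ for a vertex~$v$ of~$o_i$ and a vertex~$w$ of~$s_j$.
The core of the child contains~$w$, so $\|r_Y(v)\|^2$ drops by at least $\ip{r_Y(v)}{r_Y(w)}^2/\|r_Y(w)\|^2>\delta_0^2$.
In both cases $\Psi$ drops by at least one.
Consequently, a successful node occurs within the depth bound.
\end{proof}

\section{An Approximation Scheme for the Gain}\label{sec:scheme}

After shifting and scaling, it suffices to solve the following task.
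We are given a Z-matrix $M\succeq0$ and the promise that $\lambda(M-O)\ge1$ for some set~$O$ of $k$ vertices (edges).
We have to find a set~$S$ of $k$ vertices (edges) with $\lambda(M-S)\ge1-2\eps$.
In Sections~\ref{sec:anchors} and~\ref{sec:exchange}, we fix such a matrix~$M$ and a rational $\eps\in(0,1/2]$, and we set
\[
N:=M+I,\qquad h:=2k,\qquad m:=\lceil2^{21}h^5/\eps^6\rceil .
\]

\subsection{Reduction to Few Test Directions}\label{sec:anchors}

We first lift the smallest eigenvalue almost to one by increasing a few diagonal entries.
The affected vertices will form the set~$T$ of Section~\ref{sec:framework}.

\begin{lemma}\label{lem:anchors}
Under the promise, one can compute in time polynomial in $|M|$ and~$m$ a diagonal matrix $Q\succeq0$ with at most $m$ nonzero entries such that
\[
M+Q\succeq(1-\eps)I\qquad\text{and}\qquad Q\preceq mN .
\]
\end{lemma}

\begin{proof}
Let $W$ be the set~$O$ in the vertex variant and the set of endpoints of~$O$ in the edge variant.
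Then $|W|\le h$, and the promise together with~\eqref{eq:edge} gives
\begin{equation}\label{eq:promise}
x^\top Nx\ge2\|x\|_2^2\qquad\text{for all }x\text{ that vanish on }W.
\end{equation}
Write $\|x\|_N:=(x^\top Nx)^{1/2}$ and $c_v:=(N^{-1})_{vv}$.
We start with $Q=0$ and repeatedly \emph{charge} a vertex~$t$, which means adding $1/c_t$ to~$Q_{tt}$.
By Cauchy--Schwarz, $x_t^2\le c_t\|x\|_N^2$ for all~$x$.
Hence $Q\preceq mN$ after at most $m$ charges.

Let $C:=(N+Q)^{-1}$, so $C\preceq N^{-1}\preceq I$.
We measure progress by
\[
\Phi(C):=\min\{\|C-B\|_F^2\mid B\text{ symmetric},\ B\preceq I/2\},
\]
where $\|\cdot\|_F$ is the Frobenius norm.
The minimum is attained by truncating the eigenvalues of~$C$ at~$1/2$.
That is, $\Phi(C)=\|R\|_F^2$, where $R$ arises from $C-I/2$ by replacing the negative eigenvalues with zero.
By~\eqref{eq:promise}, at most $h$ eigenvalues of~$N$ are smaller than two.
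Thus, initially $\Phi\le h/4$.

\begin{claim}
If $\lambda(M+Q)<1-\eps$, then charging some vertex decreases $\Phi$ by at least $\beta:=2^{-22}\eps^6/h^4$.
\end{claim}

\begin{claimproof}
Let $\psi\ge0$ with $\|\psi\|_2=1$ be an eigenvector of $N+Q$ for the eigenvalue $\nu:=\lambda(N+Q)<2-\eps$.
Let $t$ be a vertex maximizing $\psi_t/\sqrt{c_t}$, and let $\alpha$ be the maximum.
We first bound $\alpha$ from below.

The vector $\eta:=\sum_{v\in W}(\psi_v/c_v)N^{-1}\mathbf{e}_v$ is nonnegative and satisfies $\eta_v\ge\psi_v$ for all $v\in W$.
Moreover, $\|\eta\|_2\le\|\eta\|_N\le h\alpha$.
The vector $\chi:=(\psi-\eta)_+$ vanishes on~$W$, and $0\le\psi-\chi\le\eta$.
By~\eqref{eq:promise} and (Z2),
\[
\sqrt2\,(1-h\alpha)\le\sqrt2\,\|\chi\|_2\le\|\chi\|_N\le\|\psi-\eta\|_N\le\sqrt{2-\eps}+h\alpha .
\]
Hence $h\alpha\ge(\sqrt2-\sqrt{2-\eps})/(1+\sqrt2)\ge\eps/7$.

By the Sherman--Morrison formula, charging~$t$ replaces $C$ with $C-zz^\top$, where $z:=C\mathbf{e}_t/\sqrt{c_t+C_{tt}}$.
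Since $zz^\top\preceq C\preceq I$, we have $\|z\|_2\le1$.
Using $C\psi=\psi/\nu$ and $C_{tt}\le c_t$, we get $(z^\top\psi)^2\ge\alpha^2/8$.
Furthermore, $\psi$ is an eigenvector of~$R$ with eigenvalue $1/\nu-1/2\ge\eps/4$.
Therefore $s:=z^\top Rz$ satisfies
\[
1\ge s\ge\frac{\eps}{4}\cdot\frac{\alpha^2}{8}\ge2^{-11}\frac{\eps^3}{h^2}.
\]
The matrix $B:=C-R-(1-s)zz^\top$ satisfies $B\preceq I/2$.
It follows that
\[
\Phi(C-zz^\top)\le\|R-szz^\top\|_F^2=\Phi(C)-2s^2+s^2\|z\|_2^4\le\Phi(C)-s^2\le\Phi(C)-\beta .
\]
\end{claimproof}

As long as $\lambda(M+Q)<1-\eps$, we approximate the new value of~$\Phi$ for every vertex and charge one that decreases $\Phi$ by at least~$\beta/2$.
This process ends after at most $h/(2\beta)\le m$ charges.
\end{proof}

\subsection{The Exchange Argument}\label{sec:exchange}

Let $Q$ be as in Lemma~\ref{lem:anchors}.
We apply the framework of Section~\ref{sec:framework} with
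\[
L:=M-(1-2\eps)I,\qquad H:=L+Q,\qquad T:=\{t\in V\mid Q_{tt}>0\}.
\]
The matrix~$H$ is a Z-matrix with $H\succeq\eps I$.
From $M\succeq0$ we get $Q\preceq H+I$, and clearly $L\preceq N$.
Hence
\begin{equation}\label{eq:compare}
Q\preceq(2/\eps)H\qquad\text{and}\qquad H\preceq(m+1)N .
\end{equation}
We set $\gamma:=\eps/(m+1)$ and $\delta:=\eps\gamma/(48k^2)$.

In the vertex variant, the items are the pairs $(v,v)$ in an arbitrary order.
In the edge variant, each edge $e=\{u,v\}$ is oriented arbitrarily and becomes an item.
We define $\sigma(e):=\kappa_u\kappa_v/a_e$ and order the edges by nondecreasing~$\sigma$.
With this notation,
\begin{equation}\label{eq:sigma}
2a_ex_ux_v=\frac{2\ip{g(u)}{x}\ip{g(v)}{x}}{\sigma(e)}\qquad\text{for all }x\in\mathbb{R}^V .
\end{equation}
We identify a selection with the set of its vertices (edges).

\begin{lemma}\label{lem:exchange}
If $\lambda(M-O)\ge1$ and $S$ is a $\delta$-replacement of~$O$, then $\lambda(M-S)\ge1-2\eps$.
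\end{lemma}

\begin{proof}
Let $O=(o_1,\dots,o_k)$ and $S=(s_1,\dots,s_k)$.
For a position $p=(i,a)\in[k]\times[2]$, write $g_p:=g(o_i^a)$ and $g'_p:=g(s_i^a)$.

In the vertex variant, fix a vector $x\ge0$ that vanishes on~$S$, and let $\Gamma:=0$.
In the edge variant, fix a vector~$x$ with positive entries, and let $\Gamma:=\sum_{e=\{u,v\}\in S}2a_ex_ux_v$.
By (Z1), \eqref{eq:edge}, and continuity, it suffices to prove
\begin{equation}\label{eq:goal}
x^\top Lx+\Gamma\ge0 .
\end{equation}

Let $q:=x^\top Qx$ and $b:=H^{-1}Qx$.
Then $Hb\ge0$ and $P_Tb=b$, and $\ip{b}{y}=x^\top Qy$ for every~$y$.
By Cauchy--Schwarz and~\eqref{eq:compare}, we have $\|b\|^4=(x^\top Qb)^2\le q\cdot(2/\eps)\|b\|^2$.
Thus
\begin{equation}\label{eq:b}
\|b\|^2\le2q/\eps .
\end{equation}
In the vertex variant, let $\omega_p:=0$ for all~$p$.
In the edge variant, let
\[
\omega_{(i,1)}:=\sigma(o_i)\frac{\ip{g'_{(i,1)}}{x}}{\ip{g'_{(i,2)}}{x}},
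\qquad
\omega_{(i,2)}:=\sigma(o_i)\frac{\ip{g'_{(i,2)}}{x}}{\ip{g'_{(i,1)}}{x}} .
\]
Apply Lemma~\ref{lem:balayage} to~$b$, the vectors~$g_p$, and these weights.
We obtain coefficients $\xi_p\in[0,2\|b\|]$ and the vector $r=b-\sum_p\xi_pg_p\ge0$.
Let $\pi:=\sum_p\omega_p\xi_p^2$.
The first claim uses that $O$ exceeds the target value $1-2\eps$ by a margin.

\begin{claim}\label{cl:slack}
$\|r\|^2+\pi\le(1-\gamma)q$.
\end{claim}

\begin{claimproof}
We first show that
\begin{equation}\label{eq:feasible}
r^\top Mr+\pi\ge\|r\|_2^2 .
\end{equation}
In the vertex variant, $\ip{r}{g_p}=0$ for all~$p$.
So $r$ vanishes on~$O$, and~\eqref{eq:feasible} follows from $\lambda(M-O)\ge1$.
In the edge variant, $\omega_{(i,1)}\omega_{(i,2)}=\sigma(o_i)^2$, and the inequality of arithmetic and geometric means gives
\[
\pi=\sum_p\frac{\ip{r}{g_p}^2}{\omega_p}\ge\sum_{i\in[k]}\frac{2\ip{r}{g_{(i,1)}}\ip{r}{g_{(i,2)}}}{\sigma(o_i)} .
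\]
By~\eqref{eq:edge} and~\eqref{eq:sigma}, we conclude that $r^\top Mr+\pi\ge r^\top(M-O)r\ge\|r\|_2^2$.

Let $E:=\|r\|^2+\pi$.
Using~\eqref{eq:feasible} and then~\eqref{eq:compare}, we obtain
\[
E-r^\top Qr=r^\top Mr+\pi-(1-2\eps)\|r\|_2^2\ge\eps\,(r^\top Nr+\pi)\ge\gamma E .
\]
On the other hand, $x^\top Qr=\ip{b}{r}=\|r\|^2+\sum_p\xi_p\ip{g_p}{r}=E$.
By Cauchy--Schwarz, $E^2\le q\cdot r^\top Qr\le q(1-\gamma)E$, and the claim follows.
\end{claimproof}

We now use the same coefficients for~$S$ and set $r':=b-\sum_p\xi_pg'_p$.

\begin{claim}\label{cl:transfer}
$\|r'\|^2+\pi\le q$.
\end{claim}

\begin{claimproof}
Since $P_Tb=b$, condition (R2) gives $|\ip{b}{g_p-g'_p}|\le\delta\|b\|$.
The coefficients are nonnegative and sum to at most $4k\|b\|$.
Together with (R3), this yields
\begin{align*}
\|r'\|^2-\|r\|^2
&=2\sum_p\xi_p\ip{b}{g_p-g'_p}+\sum_{p,p'}\xi_p\xi_{p'}\bigl(\ip{g'_p}{g'_{p'}}-\ip{g_p}{g_{p'}}\bigr)\\
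&\le(8k+16k^2)\,\delta\|b\|^2 .
\end{align*}
By~\eqref{eq:b} and the choice of~$\delta$, the last expression is at most $48k^2\delta q/\eps=\gamma q$.
Now apply Claim~\ref{cl:slack}.
\end{claimproof}

Next, we show that
\begin{equation}\label{eq:cross}
2\sum_p\xi_p\ip{g'_p}{x}\le\pi+\Gamma .
\end{equation}
In the vertex variant, the left-hand side is zero because $x$ vanishes on~$S$.
In the edge variant, it is at most
\[
\sum_p\omega_p\xi_p^2+\sum_p\frac{\ip{g'_p}{x}^2}{\omega_p}
=\pi+\sum_{i\in[k]}\frac{2\ip{g'_{(i,1)}}{x}\ip{g'_{(i,2)}}{x}}{\sigma(o_i)} .
\]
Condition (R1) gives $\sigma(s_i)\le\sigma(o_i)$, so~\eqref{eq:cross} follows from~\eqref{eq:sigma}.
Finally, by~\eqref{eq:cross} and Claim~\ref{cl:transfer},
\[
2q=2\ip{b}{x}=2\ip{r'}{x}+2\sum_p\xi_p\ip{g'_p}{x}
\le\|r'\|^2+\|x\|^2+\pi+\Gamma
\le q+\|x\|^2+\Gamma .
\]
Since $\|x\|^2=x^\top Lx+q$, this proves~\eqref{eq:goal}.
\end{proof}

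\paragraph{Putting everything together.}
We have $|T|+1/\delta=(k/\eps)^{O(1)}$.
Hence Lemma~\ref{lem:anchors}, Proposition~\ref{prop:list}, and Lemma~\ref{lem:exchange} give the following.

\begin{proposition}\label{prop:gap}
Given a Z-matrix $M\succeq0$, $k\in\mathbb{N}$, and $\eps\in(0,1/2]$, one can compute in time $2^{(k/\eps)^{O(1)}}\cdot|M|^{O(1)}$ a list of sets of $k$ vertices (edges) with the following property.
If $\lambda(M-O)\ge1$ for some set~$O$ of $k$ vertices (edges), then $\lambda(M-S)\ge1-2\eps$ for some set~$S$ in the list.
\end{proposition}

If the promise is false, the procedure of Lemma~\ref{lem:anchors} may get stuck or exceed $m$ charges.
In this case we stop it and return the empty list.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M$ be an arbitrary Z-matrix, let $\opt$ be the largest gain, and let $\eps':=\eps/4$.
By root separation, there is an $\ell=|M|^{O(1)}$ such that $\opt=0$ or $2^{-\ell}\le\opt\le2^\ell$.
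Compute a rational~$\mu$ with $\lambda(M)-\eps'2^{-\ell}\le\mu\le\lambda(M)$.
For each of the $O(\ell/\eps)$ numbers $\theta=2^{-\ell}(1+\eps')^i\le2^\ell$ with $i\ge0$, apply Proposition~\ref{prop:gap} to $(M-\mu I)/\theta$ with accuracy~$\eps'$.
Return a listed set~$S$ that maximizes $\lambda(M-S)$, or an arbitrary solution if all lists are empty.

If $\opt=0$, every solution is optimal.
Otherwise, one of the numbers~$\theta$ satisfies $\opt/(1+\eps')\le\theta\le\opt$, and the promise holds for this~$\theta$.
Thus $\lambda(M-S)\ge\mu+(1-2\eps')\theta$, and
\[
\gain(S)\ge\frac{1-2\eps'}{1+\eps'}\,\opt-\eps'\opt\ge(1-\eps)\,\opt .\qedhere
\]
\end{proof}

In the vertex variant, the order of the items was arbitrary.
If the vertices have costs and we order them by cost, then (R1) shows that a replacement is never more expensive than the selection it replaces.
Hence the vertex variant of Theorem~\ref{thm:main} also holds under an additional bound on the total cost: we discard the listed sets that exceed the bound.

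\section{Minimizing the Spectral Radius}\label{sec:radius}

One may also measure the error against the remaining spectral radius instead of its drop.
This objective is much easier, and we include it for comparison.

\begin{proposition}\label{prop:radius}
Let $G$ be a graph with nonnegative rational edge weights, and let $\tau$ be the smallest spectral radius obtainable by deleting $k$ vertices (edges).
For $\eps\in(0,1]$, one can find $k$ vertices (edges) whose deletion leaves spectral radius at most $(1+\eps)\tau$ in time $(6k/\eps)^k\cdot(|G|/\eps)^{O(1)}$.
\end{proposition}

\begin{proof}
We use a search tree of depth~$k$, where each node records the elements deleted so far.
Let $A$ be the adjacency matrix at a node and $\rho$ its spectral radius.
If $\rho=0$, the node is a leaf.
Otherwise, binary search and Gaussian elimination give a rational $x\ge0$ with $x\neq0$ and $x^\top Ax\ge(1-\eps/4)\rho\|x\|_2^2$.
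The \emph{share} of a vertex~$v$ is $2x_v(Ax)_v$, and the share of an edge $\{u,v\}$ is $2A_{uv}x_ux_v$.
In either variant, the shares sum to at most $2x^\top Ax$.
We branch on deleting one of the at most $6k/\eps$ elements with share at least $\eps\,x^\top Ax/(3k)$.
We return the best recorded set, padded to size~$k$.

Consider a node at which only elements of an optimal solution~$O$ have been deleted, and suppose that $\rho>(1+\eps)\tau$.
Deleting the rest of~$O$ lowers the quadratic form at~$x$ to at most $\tau\|x\|_2^2\le(1-\eps/3)\,x^\top Ax$.
This decrease is at most the total share of the rest of~$O$.
Thus some branch deletes a further element of~$O$.
After at most $k$ such steps, we reach a node with $\rho\le(1+\eps)\tau$.
\end{proof}

\section{Hardness of Exact Solutions}\label{sec:hard}

We reduce from \textsc{Clique} on regular graphs, which is W[1]-hard with respect to the clique size (see~\cite{CFK15}).
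The reduction produces the complement of a sparse graph.
The spectral radius of such a complement is determined by the walks in the sparse graph.
For a graph~$B$, let $w_j(B)$ be the number of walks of length~$j$, and let $\overline{B}$ be the complement.

\begin{lemma}\label{lem:walks}
Let $B$ and $B'$ be graphs with maximum degree at most $\Delta\ge1$ and with $n'\ge100k\Delta^4$ vertices each.
Suppose that $|w_i(B')-w_i(B)|\le2k(i+1)\Delta^i$ for all~$i$.
Suppose further that for some $j\le3$, we have $w_i(B')=w_i(B)$ for all $i<j$ and $(-1)^j(w_j(B')-w_j(B))\ge1$.
Then $\rho(\overline{B'})\ge\rho(\overline{B})+(n')^{-4}/2$.
\end{lemma}

\begin{proof}
We identify graphs with their adjacency matrices.
For $y>\Delta$, let
\[
f_B(y):=\one^\top(yI+B)^{-1}\one=\sum_{i\ge0}(-1)^iw_i(B)\,y^{-i-1}.
\]
The number $y_B:=\rho(\overline{B})+1$ is the largest eigenvalue of $\one\one^\top-B$, and $n'-\Delta\le y_B\le n'$.
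A corresponding eigenvector~$x$ satisfies $x=(\one^\top x)(y_BI+B)^{-1}\one$.
Thus $\one^\top x\ne0$ and $f_B(y_B)=1$.
For $y\ge n'-\Delta$, the derivative of~$f_B$ equals $-\|(yI+B)^{-1}\one\|_2^2$, which lies in $[-1,0)$.
The same statements hold for~$B'$.

For $y=y_B\ge48k\Delta^4$, we have
\[
\sum_{i>j}2k(i+1)\Delta^iy^{j-i}\le2k\Delta^3\sum_{l\ge1}(l+4)(\Delta/y)^l\le24k\Delta^4/y\le1/2 .
\]
Hence $f_{B'}(y_B)-1=f_{B'}(y_B)-f_B(y_B)\ge y_B^{-j-1}/2\ge(n')^{-4}/2$.
The bound on the derivative of~$f_{B'}$ now gives $y_{B'}\ge y_B+(n')^{-4}/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $(G_0,k)$ be an instance of \textsc{Clique} in which $G_0$ is $d$-regular, and let $\Delta:=2d+k$.

\emph{Construction.}
Replace each vertex of~$G_0$ by two nonadjacent twins.
Let $G_1$ be the disjoint union of the fewest copies of the resulting graph that together have $n\ge100k\Delta^4+k$ vertices.
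The graph~$G_1$ is $2d$-regular, and it has a $k$-clique if and only if $G_0$ has one.
Our instance is the regular graph $G:=\overline{G_1}$ with budget~$k$.
By regularity, the Laplacian of~$G$ and its negated adjacency matrix differ by a multiple of~$I$.
So \textsc{Grounding} and \textsc{Node Immunization} have the same objective on~$G$.

For a set~$X$ of $k$ vertices or $k$ edges of~$G$, let $B_X$ be the complement of $G-X$.
Thus $B_X=G_1-X$ in the vertex variant and $B_X=G_1+X$ in the edge variant.
The maximum degree of~$B_X$ is at most~$\Delta$.
Compared to~$G_1$, the number of walks of length~$i$ drops by at most $k(i+1)\Delta^i$ in the vertex variant and rises by at most $2ki\Delta^{i-1}$ in the edge variant.
Hence any two solutions of the same variant satisfy the first hypothesis of Lemma~\ref{lem:walks}.

\emph{Correctness.}
Call a vertex set~$X$ \emph{good} if it is a clique in~$G_1$.
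Call an edge set~$X$ \emph{good} if it is a matching whose $2k$ endpoints form a clique in $G_1+X$.
In both variants, a good set exists if and only if $G_0$ has a $k$-clique.
For edges, the twin pairs of a clique of~$G_0$ form a good set, and choosing one endpoint from each edge of a good set gives a clique of~$G_1$.

Let $X$ be good and $X'$ not good.
We verify the second hypothesis of Lemma~\ref{lem:walks} for $B=B_X$ and $B'=B_{X'}$.
In the vertex variant, $B_X$ has $nd-2kd+|E(G_1[X])|$ edges.
So $w_1(B_{X'})<w_1(B_X)$, and $j=1$ works.

In the edge variant, $w_0$ and $w_1$ do not depend on the solution.
Let $x_v$ be the number of solution edges at~$v$, so $\sum_vx_v=2k$.
Then $w_2=\sum_v(2d+x_v)^2$, which is minimal exactly for matchings.
If $X'$ is not a matching, then $j=2$ works.
For a matching~$F$ with $k$ edges,
\[
w_3(B_F)=2\sum_{uv\in E(B_F)}(2d+x_u)(2d+x_v)=4d^2w_1(B_F)+8dk(2d+1)+2e_F ,
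\]
where $e_F$ is the number of edges of~$B_F$ spanned by the endpoints of~$F$.
If $X'$ is a matching, then $e_{X'}<e_X$, and $j=3$ works.

By Lemma~\ref{lem:walks}, we have $\gain(X')\le\gain(X)-n^{-4}/2$.
All gains are smaller than~$n$.
Hence, for $\eps=n^{-5}/4$, every $(1-\eps)$-approximate solution is good whenever a good set exists.
An algorithm with running time $f(k)\cdot(n/\eps)^{O(1)}$ would therefore decide \textsc{Clique} in FPT time.
\end{proof}

\section{Conclusion}

We gave an FPT approximation scheme for both variants of \MEG{} on arbitrary symmetric Z-matrices, and we showed that exact FPT algorithms are unlikely even for the classical special cases.
Some questions remain.
First, the polynomial in the exponent of our running time has a large degree.
Can the gain be approximated in time $(k/\eps)^{O(k)}\cdot|M|^{O(1)}$, as the spectral radius can by Proposition~\ref{prop:radius}?
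Second, our list of candidate solutions is exponentially long, and it would be interesting to know whether the problem has an approximate kernel of polynomial size.
Third, we used the symmetry of~$M$ throughout, which leaves directed networks open.
Finally, our replacements preserve the behavior of a solution only on a space of bounded dimension.
Does an FPT approximation scheme also exist for objectives that depend on the whole spectrum, such as the trace of the inverse of the grounded Laplacian?

\end{document}
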